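\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\wCat}{\omega\mathrm{Cat}}
\newcommand{\Glob}{\mathrm{Glob}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\disk}[1]{\mathbb{D}^{#1}}
\newcommand{\Ts}{T^{\mathrm{str}}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ari}{ar}
\DeclareMathOperator{\thin}{th}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\src}{src}
\DeclareMathOperator{\tgt}{tgt}

\title{The hom functor preserves the folk model structure on weak
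  $\omega$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Benjamin and Markakis proved that the homs of a weak $\omega$-category free on
  a computad are free. We extend their theorem from objects to morphisms: the
  hom functor preserves cofibrations, with no hypothesis on their domain. We
  then show that these cofibrations belong to a folk model structure on weak
  $\omega$-categories, all three of whose classes are preserved by the hom
  functor. Finally, we compute up to weak equivalence the homs of the
  $\omega$-category generated by a graph of $\omega$-categories. In particular,
  the unit of the suspension and hom adjunction is always a trivial cofibration.
  We also prove the conjectured weak equivalence between the two known
  constructions of hom $\omega$-categories.
\end{abstract}

\section{Introduction}

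Computads present higher categories by generators of every dimension. For strict
$\omega$-categories they have a homotopical meaning, since they generate exactly
the cofibrant objects of the folk model structure~\cite{LMW,Met}. The weak
$\omega$-categories of Batanin~\cite{Bat} and Leinster~\cite{Lei} are governed
by operations that satisfy no equations, so their free objects are better
behaved. Benjamin and Markakis~\cite{BM} showed that the hom functor $\Omega$ on
weak $\omega$-categories has a left adjoint $\Sigma$, and that $\Omega$ takes
free $\omega$-categories to free $\omega$-categories. The strict analogue of the
last statement is false.

Freeness alone does not tell us what such a hom looks like. Already for the
computad with a single object, the hom has infinitely many generators, although
it is contractible. Likewise, $\Omega\Sigma C$ is much larger than the computad
$C$. To decide which generators matter, one needs a homotopy theory of weak
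$\omega$-categories. In this paper, we construct that homotopy theory and
strengthen the freeness theorem accordingly.

\paragraph{Contributions.}
From now on, $\omega$-categories are weak and their morphisms preserve all
operations strictly. We prove the following.
\begin{enumerate}
\item If $X\to Y$ is a cofibration and $x,y$ are objects of $Y$, then the hom
  $Y(x,y)$ is obtained from $X\cap Y(x,y)$ by freely adjoining cells
  (Theorem~\ref{thm:hom-cof}). The theorem of Benjamin and Markakis is the case
  $X=\emptyset$.
\item The cofibrations, the $\omega$-weak equivalences and the
  $\omega$-equifibrations form a model structure on the category of
  $\omega$-categories, and $\Omega$ preserves each of the three classes
  (Theorem~\ref{thm:model} and Corollary~\ref{cor:hom-model}).
\item The homs of the $\omega$-category generated by a graph, whose edges $e$
  are labelled by $\omega$-categories $X_e$, are weakly equivalent to the
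  coproducts over paths of the products $X_{e_1}\times\dots\times X_{e_l}$
  (Theorem~\ref{thm:words}). In particular, $X\to\Omega\Sigma X$ is a trivial
  cofibration for every $X$ (Corollary~\ref{cor:unit}).
\end{enumerate}
We also show that the hom $\omega$-categories of~\cite{BM} are weakly equivalent
to those of Cottrell and Fujii~\cite{CF}, as conjectured in~\cite{BM}.

\paragraph{Related work.}
We use the inductive description of $\omega$-categories of Dean et
al.~\cite{DFMRV} and Markakis~\cite{Mar}, who also identified the cofibrant
objects with the free ones. Our proof of the first result extends the method of
indecomposable cells of~\cite{BM}.

Fujii, Hoshino and Maehara~\cite{FHM1,FHM2,FHM3} developed the theory of
equivalences, weak equivalences and equifibrations, with the stated aim of
reaching a model or semi-model structure. We rely on their results, which we
recall in Section~\ref{sec:equiv}. Related results are found
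in~\cite{BMinv,BCM}. What remained open is that freely adjoining an equivalence
to an $\omega$-category gives a weak equivalence. We prove this using path
objects. Our cylinders are the weak form of those of Lafont, M\'etayer and
Worytkiewicz~\cite{LMW}. Some operations on weak cylinders were constructed by
Lanari~\cite{Lan} and by Benjamin et al.~\cite{BMOSV}.

For Grothendieck $\infty$-groupoids, the corresponding statement was conjectured
by Henry~\cite{Hen} and proved in a recent preprint of OpenAI~\cite{OAI}. The
outer scheme of Section~\ref{sec:model} is the one introduced there: cut off at
a finite dimension, descend on the dimension in which equivalences are adjoined,
build a partial path object at each step, and conclude by a retract argument. In
that work all cells are invertible, and the key step compares trees of cells
with strings. In our setting, even the contractibility of the free equivalence
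is not known beforehand. We work instead with cylinders whose lowest sides are
\emph{not} invertible, and control them by a collapsing principle
(Proposition~\ref{prop:collapse}). This is the main new ingredient. We use no
result of~\cite{OAI}.

\paragraph{Overview.}
Section~\ref{sec:prelim} recalls $\omega$-categories and their equivalences. In
Section~\ref{sec:free}, we characterise cofibrations by unique decomposition of
cells, and deduce that $\Omega$ preserves them. Section~\ref{sec:cyl} introduces
cylinders, together with a method for equipping such globular sets with
operations. Section~\ref{sec:model} constructs the model structure, and
Section~\ref{sec:apps} applies it to homs and suspensions.

\section{Computads and \texorpdfstring{$\omega$}{omega}-categories}
\label{sec:prelim}

We follow the notation of~\cite{BM}. We write $\disk k$ for the representable
globular set and $\partial\disk k$ for its boundary. The \emph{$m$-boundary} of
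a cell is the pair of its $m$-source and $m$-target. A map of globular sets, or
of $\omega$-categories, is a \emph{trivial fibration} when it has the right
lifting property against all the maps $\partial\disk k\to\disk k$.

A Batanin tree $B=\br[B_1,\dots,B_l]$ has a globular set of positions
\[\Pos B=\Sigma\Pos B_1\vee\dots\vee\Sigma\Pos B_l.\]
Its truncation at height $m$ is $\partial_mB$, and
$t^B_m\colon\Pos\partial_mB\to\Pos B$ is the target inclusion. A \emph{diagram}
in a globular set $X$ is a map $\Pos B\to X$.

\subsection{Operations}

Let $T$ and $\Ts$ be the monads for weak and strict $\omega$-categories. An
\emph{operation} of dimension $k\geq1$ is a pair $\varphi=(B,A)$ of a tree of
dimension at most $k$ and a full pair $A$ of parallel $(k-1)$-cells of
$T\Pos B$, in the sense of~\cite{DFMRV}. We will only need the following facts.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} An $\omega$-category is a globular set $X$ together with a
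  $k$-cell $\varphi(\tau)$ with boundary $A[\tau]$, for every operation
  $\varphi=(B,A)$ of dimension $k$ and every diagram $\tau\colon\Pos B\to X$.
  Here $A[\tau]$ is the value of $A$ at $\tau$, which is computed using
  operations of dimension less than $k$. There are no further axioms. Morphisms
  are the maps preserving the operations~\cite{DFMRV,Mar}.
\item\label{C2} There is a cartesian morphism of monads $\ari\colon T\to\Ts$
  whose components are trivial fibrations. It sends the cell of $T\Pos B$ given
  by an operation $(B,A)$ to the composite of all of
  $\Pos B$~\cite{DFMRV,Lei}. In particular, the $m$-target of that cell lies in
  the image of $T(t^B_m)$. The category $\wCat$ is locally presentable and
  contains the strict $\omega$-categories as a full reflective
  subcategory~\cite[Section~2.2]{FHM3}.
\item\label{C3} Suspension gives an injective map
  $(B,A)\mapsto\Sigma(B,A)=(\br[B],\Sigma A)$ on operations, where $\Sigma A$ is
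  obtained by suspending all operations in $A$. The hom $\Omega(X,x,y)=X(x,y)$
  consists of the cells with $0$-boundary $(x,y)$, and $\varphi$ acts on it as
  $\Sigma\varphi$ acts on $X$. For strict $X$, this is the usual hom. The
  functor $\Omega$ on bipointed $\omega$-categories has a left adjoint $\Sigma$,
  and $\Sigma TG\cong T\Sigma G$~\cite[Section~4]{BM}.
\end{enumerate}
Among the operations are the identities $\id_x$ and the binary composites
$u*_jv$, written in diagrammatic order~\cite{BM,FHM2}. Suspension takes these to
identities and binary composites. We write $u*v$ for $u*_{k-1}v$ when $u$ and
$v$ are $k$-cells.

\subsection{Equivalences}
\label{sec:equiv}

The \emph{equivalences} of an $\omega$-category form the largest set of cells
$u\colon x\to y$ admitting a cell $v\colon y\to x$ and equivalences
$u*v\to\id_x$ and $v*u\to\id_y$. We write $x\sim y$ if there is an equivalence
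$x\to y$. A \emph{witness} for $u$ consists, corecursively, of two cells
$v,w\colon y\to x$, of cells $u*v\to\id_x$ and $w*u\to\id_y$, and of witnesses
for the last two cells.

A morphism $f\colon X\to Y$ is a \emph{weak equivalence} if for every
$b\colon\partial\disk k\to X$ and every cell $y$ with boundary $fb$, there is a
cell $x$ with boundary $b$ and $fx\sim y$. The following is known.
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} The relation $\sim$ is an equivalence relation, and $*$ is
  unital and associative up to $\sim$. Identities are equivalences. Equivalences
  are stable under $\sim$ and under morphisms. Their inverses are equivalences,
  unique up to $\sim$~\cite{FHM1}.
\item\label{E2} If a morphism $TG\to X$ sends all $k$-cells of $G$ to
  equivalences, where $k\geq1$, then it sends all $k$-cells of $TG$ to
  equivalences~\cite[Theorem~3.3.7]{FHM1}.
\item\label{E3} Let $u$ be an equivalence of dimension $j+1\leq k$, and let $b$
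  be a boundary such that $u*_jv$ is defined for $k$-cells $v$ with boundary
  $b$. If $w$ has the boundary that $u*_jv$ would have, then there is such a $v$
  with $u*_jv\sim w$, and it is an equivalence if $w$ is. The same holds for
  $v*_ju$~\cite[Theorem~3.2.14]{FHM2},~\cite[Section~2.3]{FHM3}.
\item\label{E4} A cell is an equivalence if and only if it has a
  witness~\cite[Section~3]{FHM3}.
\item\label{E5} Weak equivalences have the two-out-of-three
  property~\cite{FHM2}.
\end{enumerate}

\begin{definition}
  A morphism $f\colon X\to Y$ is an \emph{$m$-fibration} if for every cell $x$
  of dimension at least $m$, every equivalence with source $fx$ is the image of
  an equivalence with source $x$. A \emph{fibration} is a $0$-fibration.
\end{definition}

Fibrations are the $\omega$-equifibrations of~\cite{FHM3}. An $m$-fibration also
lifts equivalences $u'$ with target $fx$. Indeed, lift an inverse of $u'$ and
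let $u_0$ be an inverse of the lift. Then $fu_0\sim u'$, and lifting this
equivalence gives the required cell.

\begin{lemma}\label{lem:basic}
  Weak equivalences are closed under retracts, they reflect equivalences, and
  they reflect the relation $\sim$ between parallel cells. A morphism is a
  trivial fibration if and only if it is a fibration and a weak equivalence.
\end{lemma}
\begin{proof}
  Closure under retracts follows from the definition. Let $f$ be a weak
  equivalence and let $u\colon x\to y$ be such that $fu$ is an equivalence.
  Choose $v\colon y\to x$ with $fv$ equivalent to an inverse of $fu$. Then
  $f(u*v)\sim f\id_x$ and $f(v*u)\sim f\id_y$, so there are cells
  $u*v\to\id_x$ and $v*u\to\id_y$ whose images are equivalences. By coinduction,
  $u$ is an equivalence. It follows that $f$ reflects $\sim$.

  A trivial fibration is a weak equivalence. It lifts an equivalence $fx\to y'$
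  by lifting first $y'$ and then the cell itself. Conversely, if $fx\sim y$ and
  $f$ is a fibration, then $y$ is the image of a cell parallel to $x$.
\end{proof}

A \emph{whiskering} of the $k$-cells with boundary $b$ is a composite $R$,
possibly empty, of maps $v\mapsto u*_jv$ and $v\mapsto v*_ju$, where $u$ has
dimension $j+1\leq k$. The boundary $R(b)$ of $R(v)$ depends only on $b$. The
same formula applies to $(k+1)$-cells, so $R$ preserves $\sim$ by~\ref{E2}. We
call $R$ \emph{invertible} when all the cells $u$ are equivalences. By
iteration,~\ref{E3} holds for every invertible whiskering. Applying it to
$(k+1)$-cells shows that invertible whiskerings reflect $\sim$.

\begin{lemma}\label{lem:lift}
  Let $f\colon X\to Y$ be a $k$-fibration, $R$ an invertible whiskering of the
  $k$-cells of $X$ with boundary $b$, and $w$ a cell with boundary $R(b)$.
  Suppose given a cell $v'$ with boundary $fb$, an equivalence $h'$ between $fw$
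  and $(fR)(v')$ in either direction, and a witness for $h'$. Then these data
  lift to a cell $v$ with boundary $b$, an equivalence $h$ between $w$ and
  $R(v)$, and a witness for $h$.
\end{lemma}
\begin{proof}
  We treat the case $h'\colon fw\to(fR)(v')$, the other being symmetric.
  By~\ref{E3}, there is an equivalence $h_0\colon w\to R(v_0)$ for some $v_0$.
  By~\ref{E3} again, there is an equivalence $d'\colon fv_0\to v'$ with
  \[fh_0*(fR)(d')\sim h'.\]
  Lift $d'$ to an equivalence $d\colon v_0\to v$. Then $f(h_0*R(d))\sim h'$.
  Lifting this equivalence gives $h\sim h_0*R(d)$ with $fh=h'$, and $h$ is an
  equivalence. The witness for $h'$ consists of two sets of data of the kind
  just considered, one dimension higher, for the whiskerings $h*-$ and $-*h$. We
  lift it recursively.
\end{proof}

Let $E^{k+1}$ be freely generated by a $(k+1)$-cell with a witness, and let $J$
be the set of source inclusions $T\disk k\to E^{k+1}$. By~\ref{E4} and
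Lemma~\ref{lem:lift} for the empty whiskering, the fibrations are the morphisms
with the right lifting property against $J$. This characterisation is due to
Fujii, Hoshino and Maehara~\cite{FHM3}.

\section{Homs of relative computads}
\label{sec:free}

A \emph{cofibration} is a morphism with the left lifting property against
trivial fibrations. A \emph{relative computad} is a morphism $X\to Y$ obtained
by attaching a set $V_k$ of $k$-cells along their boundaries, successively for
$k=0,1,\dots$. For $X=\emptyset$, this says that $Y$ is free on a computad.

The cells of such a $Y$ can be described explicitly. Its $k$-cells are generated
inductively: they are the $k$-cells of $X$, the elements of $V_k$, and the
formal expressions $\varphi(\tau)$, where $\varphi$ has dimension $k$ and $\tau$
is a diagram in $Y$ that does not land in $X$. Indeed, this globular set is an
$\omega$-category by~\ref{C1}, and it has the required universal property by
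structural recursion.

A \emph{decomposition} of a cell $y$ is a pair $(\varphi,\tau)$ with
$y=\varphi(\tau)$. The cells in the image of $\tau$ are called \emph{factors} of
$y$.

\begin{proposition}\label{prop:recog}
  For a morphism $X\to Y$, the following are equivalent.
  \begin{enumerate}[label=\textnormal{(\arabic*)}]
  \item It is a cofibration.
  \item It is a relative computad.
  \item It is injective, all factors of cells of $X$ lie in $X$, every cell
    outside $X$ has at most one decomposition, and the relation of being a
    factor is well-founded on the cells outside $X$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Clearly (2) implies (1), and it implies (3) by the description above. Assume
  (1). Attaching in each dimension one cell for every lifting problem factors
  the morphism as a relative computad $X\to Y'$ followed by a trivial fibration
  $Y'\to Y$. The latter has a section under $X$, so $X\subseteq Y\subseteq Y'$.
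  Condition (3) passes from $Y'$ to $Y$.

  Assume (3), and let $V_k$ be the set of $k$-cells outside $X$ with no
  decomposition. We build a relative computad $X\to Y'$ with generators $V_k$
  and an isomorphism $\sigma\colon Y'\to Y$ under $X$. Suppose that $\sigma$ is
  bijective below dimension $k$, and use this to attach the cells of $V_k$.

  We first show by structural induction that $\sigma$ sends $k$-cells outside
  $X$ to cells outside $X$. This holds for generators. If $\tau$ does not land
  in $X$, then neither does $\sigma\tau$, so $\varphi(\sigma\tau)\notin X$.
  Generators and formal expressions have distinct images, as only the latter are
  decomposable. If two formal expressions $\varphi(\tau)$ and $\varphi'(\tau')$
  have the same image, then $\varphi=\varphi'$ and $\sigma\tau=\sigma\tau'$,
  whence $\tau=\tau'$ by structural induction. So $\sigma$ is injective on
  $k$-cells.

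  For surjectivity, let $\varphi(\tau)$ be a $k$-cell outside $X$. By
  well-founded induction, its factors have preimages. By injectivity they form a
  diagram $\tau'$, and $\sigma\varphi(\tau')=\varphi(\tau)$.
\end{proof}

\begin{thm}\label{thm:hom-cof}
  Let $X\to Y$ be a cofibration and let $x,y$ be objects of $Y$. Then
  $X\cap Y(x,y)\to Y(x,y)$ is a relative computad. In particular, $\Omega$
  preserves cofibrations.
\end{thm}
\begin{proof}
  By~\ref{C3}, a decomposition $(\varphi,\tau)$ in $Y(x,y)$ gives a
  decomposition $(\Sigma\varphi,\tau)$ in $Y$, with the same factors apart from
  $x$ and $y$. This assignment is injective. Hence each clause of condition (3)
  passes to the hom.
\end{proof}

\begin{remark}
  For the same reason, $X\cap Y'\to Y'$ is a relative computad for every
  sub-$\omega$-category $Y'\subseteq Y$. Thus every sub-$\omega$-category of a
  free $\omega$-category is free. The strict analogue fails already for
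  submonoids of $\mathbb N$.
\end{remark}

\section{Cylinders}
\label{sec:cyl}

In this section, we define the globular sets that will underlie our path
objects. Putting operations on them requires us to find equivalences between
certain parallel cells, so we first give a criterion for this.

\subsection{Thin and gaunt \texorpdfstring{$\omega$}{omega}-categories}

For $n\geq1$, we call an $\omega$-category \emph{$n$-thin} when any two parallel
cells of dimension at least $n$ are equal. These form a reflective subcategory
$\cC_n$ of $\wCat$. The reflection $\thin_nX$ identifies two $k$-cells,
$k\geq n$, when they have the same $(n-1)$-boundary. This is a congruence,
because an operation of dimension $k$ only has inputs of dimension at most $k$.
The functor $\thin_n$ leaves the cells of dimension less than $n$ unchanged, and
it preserves trivial fibrations. We put $\cC_\infty=\wCat$,
$\thin_\infty=\id$ and $T_n=\thin_nT$.

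We now fix $n\leq\infty$ and work in $\cC_n$. A morphism is \emph{$m$-anodyne}
when it has the left lifting property against the $m$-fibrations of $\cC_n$. It
is then also $j$-anodyne for $j\leq m$. We say \emph{anodyne} for $0$-anodyne.
An object is \emph{cofibrant} when it lifts against the trivial fibrations of
$\cC_n$. Reflections of free $\omega$-categories are cofibrant.

An object is \emph{gaunt} when it is strict and its only equivalences are
identities. Every morphism into a gaunt object is a fibration. Since the
terminal object is gaunt, anodyne morphisms have retractions. Gaunt objects are
closed under products and subobjects, so every $M\in\cC_n$ has a gaunt
reflection $M\to\ol M$, which we write $x\mapsto\ol x$.

A globular set $G$ is \emph{acyclic} when it is finite and none of the directed
graphs $G_{k+1}\rightrightarrows G_k$ has a directed cycle. For example,
$\Pos B$ is acyclic.

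\begin{lemma}\label{lem:gaunt}
  Let $G$ be a globular set, assumed acyclic if $n<\infty$. Let
  $i\colon T_nG\to M$ be anodyne, with retraction $\rho$. Then
  $\thin_n(\ari)\circ\rho\colon M\to\thin_n\Ts G$ is the gaunt reflection of
  $M$. If $i$ is a weak equivalence, then this reflection is a trivial
  fibration, and so parallel cells of $M$ with the same image in $\ol M$ are
  equivalent.
\end{lemma}
\begin{proof}
  We first show that $\thin_n\Ts G$ is gaunt. Let $n=\infty$. The source and
  target of a cell of $\Ts G$ have the same tree, so a cell $u*v\to\id_x$ can
  exist only if $u$ is an identity. Let $n<\infty$. Cells of dimension greater
  than $n$ are identities. An equivalence of dimension $k\leq n$ yields
  $k$-cells $x\to y$ and $y\to x$ of $\Ts G$. Choose an integer weight on
  $G_{k-1}$ that strictly increases along the elements of $G_k$. Extend it to
  the $(k-1)$-cells of $\Ts G$ by summing over their positions of dimension
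  $k-1$. The weight strictly increases along every $k$-cell that is not an
  identity, so both cells are identities.

  It follows that $\thin_n\Ts G$ is the gaunt reflection of $T_nG$. For gaunt
  $Y$, the diagonal $Y\to Y\times Y$ is a fibration, so morphisms $T_nG\to Y$
  extend uniquely along $i$. This proves the first claim. If $i$ is a weak
  equivalence, then so is the reflection, by~\ref{C2} and~\ref{E5}. It is also a
  fibration, and we conclude by Lemma~\ref{lem:basic}.
\end{proof}

\subsection{Cylinders of level \texorpdfstring{$m$}{m}}

For $m\geq0$, we define a globular set $\Gamma_mY$ of \emph{cylinders} with two
maps $p,q\colon\Gamma_mY\to Y$, the \emph{ends}. Below dimension $m$, it agrees
with $Y$, and $p=q=\id$. Each $k$-cylinder with $k\geq m$ will have a
\emph{principal} $(k+1)$-cell.

Let $k\geq m$ and let $(z^-,z^+)$ be a boundary for a $k$-cylinder. For
$m\leq j<k$, let $h_j^-$ and $h_j^+$ be the principal cells of the $j$-source
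and the $j$-target that it specifies. Define whiskerings, which are empty when
$k=m$, by
\begin{align*}
  L(\alpha)&=\bigl(\cdots(\alpha*_mh_m^+)*_{m+1}\cdots\bigr)*_{k-1}h_{k-1}^+,\\
  R(\beta)&=h_{k-1}^-*_{k-1}\bigl(\cdots*_{m+1}(h_m^-*_m\beta)\cdots\bigr).
\end{align*}
A $k$-cylinder $z\colon z^-\to z^+$ consists of its boundary, of ends
\[pz=\alpha\colon pz^-\to pz^+,\qquad qz=\beta\colon qz^-\to qz^+,\]
of a principal cell $h\colon L(\alpha)\to R(\beta)$, and, if $k>m$, of a witness
for $h$. This makes sense: for $k>m$, both $L(\alpha)$ and $R(\beta)$ go from
the source of $h^-_{k-1}$ to the target of $h^+_{k-1}$.

We need two variants. The globular subset $\Gamma^\sim_mY\subseteq\Gamma_mY$ is
obtained by requiring the principal cells of $m$-cylinders to be equivalences.
The globular set $P_mY$ is defined like $\Gamma_mY$, but with a witness also for
$k=m$. We call the cells of either variant \emph{invertible cylinders}. All
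three constructions are functorial in $Y$. If $Y$ is gaunt, then witnessed cells
are identities and their witnesses are unique, so $p=q\colon P_mY\to Y$ is an
isomorphism.

\begin{lemma}\label{lem:transport}
  Let $(z^-,z^+)$ be a boundary for a $k$-cylinder, where $k\geq m$. If $k>m$,
  assume that $h_m^-$ is an equivalence.
  \begin{enumerate}[label=\textnormal{(\arabic*)}]
  \item For every $\alpha\colon pz^-\to pz^+$, there are $\beta$, a principal
    cell $h\colon L(\alpha)\to R(\beta)$ and a witness for $h$. Freely adjoining
    such data to $Y$ is a $k$-anodyne extension.
  \item If $z,z'$ are invertible cylinders with this boundary and $pz\sim pz'$,
    then $qz\sim qz'$.
  \item If $z$ is an invertible $k$-cylinder, and $u,v$ are equivalences with
    sources $pz$ and $qz$, then there is an invertible $(k+1)$-cylinder with
    source $z$ and ends $u,v$.
  \end{enumerate}
  The same holds with $p,q$ exchanged and $h_m^+$ in place of $h_m^-$.
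\end{lemma}
\begin{proof}
  The whiskering $R$ is invertible. So (1) follows from~\ref{E3},~\ref{E4} and
  Lemma~\ref{lem:lift}. For (2), we have
  $R(qz)\sim L(pz)\sim L(pz')\sim R(qz')$, and $R$ reflects $\sim$. For (3), let
  $h$ be the principal cell of $z$. The cells $L(u)$ and $h*R(v)$ are
  equivalences, so~\ref{E3} gives an equivalence $h'$ with
  $L(u)*h'\sim h*R(v)$. We take $h'$ as the principal cell of the target
  cylinder, and the last equivalence as that of the $(k+1)$-cylinder.
\end{proof}

Thus, on invertible cylinders, $p$ and $q$ are trivial fibrations of globular
sets. If invertible cylinders carry an $\omega$-category structure preserved by
$p$ and $q$, then $(p,q)$ is an $m$-fibration, by (3) and because $p$ reflects
equivalences. This is useful because of the following form of the path object
argument.

\begin{lemma}\label{lem:retract}
  Let $\Pi$ be an endofunctor of $\cC_n$ with natural trivial fibrations
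  $p,q\colon\Pi Y\to Y$ such that $(p,q)\colon\Pi Y\to Y\times Y$ is an
  $m$-fibration. If $q\colon\Pi X\to X$ has a section $s$ in $\cC_n$, then every
  $m$-anodyne morphism $i\colon X\to X'$ is a weak equivalence.
\end{lemma}
\begin{proof}
  The morphism $e=ps$ is a weak equivalence. Let $\rho$ be a retraction of $i$.
  By the lifting property, $\Pi(i)\circ s$ extends to $H\colon X'\to\Pi X'$ with
  $pH=ie\rho$ and $qH=\id$. Hence $ie\rho$ is a weak equivalence, and so is its
  retract $e\rho$. Since $e\rho i=e$, so is $i$.
\end{proof}

\subsection{Generic diagrams}

A functor $Z\colon\cD\to\Glob$ \emph{has generic diagrams} if for every tree
$B$, the functor $\Glob(\Pos B,Z-)$ is a coproduct of representables. In other
words, there is a set of \emph{generic} diagrams $\tau\colon\Pos B\to ZM$ such
that every diagram in $ZY$ is $Zf\circ\tau$ for a unique generic $\tau$ and a
unique $f\colon M\to Y$.

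\begin{lemma}\label{lem:generic}
  Let $Z$ have generic diagrams, let $F\colon\cD\to\wCat$ be a functor, and let
  $\pi\colon Z\to F$ be a natural map of globular sets. Suppose that, by
  recursion on the dimension of $\varphi=(B,A)$, we choose for every generic
  $\tau\colon\Pos B\to ZM$ a cell $\varphi(\tau)$ of $ZM$ with boundary
  $A[\tau]$ and with image $\varphi(\pi\tau)$. These choices extend to a natural
  $\omega$-category structure on $ZY$ for which $\pi$ is a morphism.
\end{lemma}
\begin{proof}
  Put $\varphi(Zf\circ\tau)=Zf(\varphi(\tau))$. By induction, the operations of
  lower dimension are natural and preserved by $\pi$. Hence $A[\tau]$ is
  defined, it is natural in $\tau$, and it lies over the boundary of
  $\varphi(\pi\tau)$. Now apply~\ref{C1}.
\end{proof}

\section{The folk model structure}
\label{sec:model}

Our aim is to prove that anodyne morphisms are weak equivalences. We first do so
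in $\cC_n$ for finite $n$, where we prove by descending induction on $m\leq n$:
\begin{quote}
  $(\mathrm H_m)$\quad Every $m$-anodyne morphism of $\cC_n$ with cofibrant
  domain is a weak equivalence.
\end{quote}
In $\cC_n$, all cells of dimension greater than $n$ are identities. So every
morphism is an $n$-fibration, the $n$-anodyne morphisms are isomorphisms, and
$(\mathrm H_n)$ holds. In Sections~\ref{sec:collapse} and~\ref{sec:ladder}, we
fix $m<n<\infty$, assume $(\mathrm H_{m+1})$, and work in $\cC_n$.

\subsection{Collapsing a generator}
\label{sec:collapse}

Fix a tree $\theta$ of dimension at most $m$. We call its $m$-positions
\emph{columns}, and write $\Theta$ for the globular set of its positions of
dimension less than $m$.

For a family $A=(A_i)$ of strict $\omega$-categories indexed by the columns, let
$\theta\{A\}$ be the following strict $\omega$-category, an iterated wreath
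product in the sense of Berger~\cite{Ber}. Below dimension $m$, it agrees with
$\Ts\Pos\theta$. For $k\geq m$, a $k$-cell is an $m$-cell $\sigma$ of
$\Ts\Pos\theta$ together with a $(k-m)$-cell of $A_i$ for every column $i$
occurring in $\sigma$. Equivalently, for $m=0$ it is the only member of the
family, and for $m>0$ and $\theta=\br[\theta_1,\dots,\theta_l]$ it is the free
enriched category on $0\to1\to\dots\to l$, with the $j$-th arrow labelled by
$\theta_j\{A\}$. By induction on $m$, a morphism from $\theta\{A\}$ to a strict
$Y$ amounts to a map $\Theta\to Y$ and morphisms $A_i\to Y_i$. Here $Y_i$ is the
$m$-fold hom of $Y$ at the boundary of the column $i$.

\begin{definition}
  A computad is \emph{ordered} over $\theta$ when:
  \begin{itemize}
  \item its generators of dimension less than $m$ form the globular set
    $\Theta$;
  \item its $m$-generators are partitioned into finite linearly ordered sets
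    $O_i$, one for each column, whose elements have the same boundary as $i$;
  \item the $m$-boundary of every higher generator is a pair of generators
    $y<y'$ of some $O_i$.
  \end{itemize}
\end{definition}

Let $X\in\cC_n$ be generated by an ordered computad, and let $G$ be its globular
set of generators of dimension at most $m$. In those dimensions, $X$ agrees with
$TG$. For a generator $g\colon a\to c$ of dimension $m+1$, let $X/g$ be the
quotient of $X$ in $\cC_n$ identifying $g$ with $\id_a$.

\begin{proposition}\label{prop:collapse}
  Suppose that $g$ is the only generator with $m$-target $c$. Let $x,x'$ be
  parallel cells of $X$ of dimension greater than $m$, whose $m$-boundary lies
  in $T(G\setminus\{c\})$. If $x$ and $x'$ become equivalent in $X/g$, then
  $x\sim x'$.
\end{proposition}

The idea is that every cell entering $c$ does so through $g$. We can therefore
split $g$ off the cells entering $c$ and attach it to the cells leaving $c$.
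This gives an endomorphism of $X$ which kills $g$, and which changes nothing
essential away from $c$.

\begin{proof}
  We proceed in six steps.

  \medskip\noindent\textbf{Labels.}
  We call the cells of $\Lambda=\thin_{m+1}X$ \emph{labels}. In dimension at
  most $m$ they are the cells of $TG$, and a label of a given higher dimension
  is determined by its $m$-boundary $(t,t')$. Regard each $O_i$ as a category.
  Then $\theta\{O\}$ is $(m+1)$-thin, and there is a unique morphism
  $X\to\theta\{O\}$ under $\Theta$ sending $y\in O_i$ to $(i,y)$. It factors
  through $\Lambda$. So a label $(t,t')$ determines an $m$-cell $\sigma$ and
  generators $y_i\leq y'_i$ for the columns $i$ occurring in $\sigma$. We say
  that $i$ is \emph{active} if $y_i<y'_i$. The label is \emph{simple} if $t<t'$
  are generators, and \emph{clear} if $t,t'\in T(G\setminus\{c\})$.

  \medskip\noindent\textbf{Split cells.}
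  Let $G^+$ be obtained from $G$ by adding an $m$-cell $c^-$ parallel to $c$ and
  an $(m+1)$-cell $g\colon c^-\to c$. Put $y^-=y$ for the $m$-generators
  $y\neq c$. Let $\cD$ be the category of objects $Y\in\cC_n$ equipped with a
  map $G^+\to Y$. We view $X$ as an object of $\cD$ by sending $c^-$ to $a$.

  For $Y\in\cD$, we define a globular set $SY$ over $\Lambda$. It agrees with
  $\Lambda$ in dimension at most $m$. For $k>m$, a $k$-cell is a label of
  dimension $k$ together with, for every active column $i$, a $k$-cell $\beta_i$
  of $Y$ with $m$-boundary $(y_i,(y'_i)^-)$. Sources and targets are taken
  componentwise.

  For a diagram $\lambda\colon\Pos B\to\Lambda$, the lifts of $\lambda$ to $SY$
  are the extensions of $G^+\to Y$ to a globular set $G_\lambda$. It has one new
  cell for each position of dimension greater than $m$ and each column active in
  the label of that position. We claim that $G_\lambda$ is acyclic. Its graph of
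  $(j+1)$-cells maps to that of $\Pos\theta$ when $j<m$, and to that of $\Pos B$
  when $j>m$. When $j=m$, all edges are strictly increasing, once $c^-$ is
  inserted in the order immediately before $c$.

  \medskip\noindent\textbf{The gaunt case.}
  Let $Y\in\cD$ be gaunt. Write $g_y\colon y^-\to y$ for $g$ if $y=c$, and for
  the identity otherwise. Let $\Tw_iY$ be the strict $\omega$-category with
  objects $O_i$, whose hom from $y$ to $y'$ is $Y_i(y,(y')^-)$ if $y<y'$,
  terminal if $y=y'$, and empty otherwise. The terminal homs provide the units.
  For $y<y'<y''$, the composite of $\beta$ and $\beta'$ is
  $\beta*_mg_{y'}*_m\beta'$. Then
  \[SY=\Lambda\times_{\theta\{O\}}\theta\{\Tw Y\},\]
  so $SY$ is an $\omega$-category, naturally in gaunt $Y$. There are two
  morphisms $\Tw_iY\to Y_i$, given respectively by
  \[y\mapsto y^-,\quad\beta\mapsto g_y*_m\beta
    \qquad\text{and}\qquad
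    y\mapsto y,\quad\beta\mapsto\beta*_mg_{y'}.\]
  They induce natural morphisms $f_0,f_1\colon SY\to Y$ with the following
  properties.
  \begin{enumerate}[label=(\alph*)]
  \item In dimension at most $m$, they agree with the morphisms $TG\to Y$ under
    $\Theta$ given by $y\mapsto y^-$ and by $y\mapsto y$ respectively.
  \item Over a simple label $(y,y')$, the cell $f_0(\beta)$ is $g*_m\beta$ if
    $y=c$, and $\beta$ otherwise. The cell $f_1(\beta)$ is $\beta*_mg$ if
    $y'=c$, and $\beta$ otherwise.
  \item Over clear labels, $f_0=f_1$.
  \end{enumerate}

  \medskip\noindent\textbf{Composites of split cells.}
  We extend $f_0$ and $f_1$ to natural maps of globular sets $SY\to Y$ for all
  $Y\in\cD$, keeping (a)--(c). We take (a) and (b) as definitions. Over any
  other label $\lambda$, we proceed by induction on the dimension. It suffices
  to define $f_j$ on the generic cell $s$ of $S(T_nG_\lambda)$, where it is
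  already defined on the boundary of $s$. By Lemma~\ref{lem:gaunt}, the
  reflection $T_nG_\lambda\to\ol{T_nG_\lambda}$ is a trivial fibration. We let
  $f_j(s)$ be a lift of $f_j(\ol s)$ with the required boundary. When $\lambda$
  is clear, the two lifting problems coincide, and we use the same solution for
  both. On gaunt objects we recover the previous maps, by the universal property
  of the reflection.

  \medskip\noindent\textbf{An $\omega$-category of split cells.}
  Define a globular set
  \[ZY=\{(s,u_0,u_1)\in SY\times P_{m+1}Y\times P_{m+1}Y\mid
    pu_0=f_0s,\ pu_1=f_1s\},\]
  and put $e_j(s,u_0,u_1)=qu_j$. It agrees with $\Lambda$ in dimension at most
  $m$. We apply Lemma~\ref{lem:generic} to
  \[\pi\colon ZY\to S\ol Y\times Y\times Y,\qquad
    (s,u_0,u_1)\mapsto(\ol s,qu_0,qu_1).\]
  There is one generic diagram $\tau\colon\Pos B\to ZM$ for each
  $\lambda\colon\Pos B\to\Lambda$. The object $M$ is obtained from
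  $T_nG_\lambda$ by adjoining two cylinders with given first ends for each
  position of dimension greater than $m$. So $T_nG_\lambda\to M$ is
  $(m+1)$-anodyne by Lemma~\ref{lem:transport}(1). By $(\mathrm H_{m+1})$ and
  Lemma~\ref{lem:gaunt}, $M\to\ol M$ is a trivial fibration.

  Let $\varphi=(B,A)$ have dimension $k$, and write
  $\varphi(\pi\tau)=(s',\alpha_0,\alpha_1)$. If $k\leq m$, then $s'$ is a label,
  $\alpha_j=f_js'$ by (a), and we put $\varphi(\tau)=s'$.

  Let $k>m$. The two ends of a cylinder of $P_{m+1}\ol M$ agree, and $f_j$ is a
  morphism on $S\ol M$, so $\ol{\alpha_j}=f_js'$. Lift the components of $s'$
  along $M\to\ol M$, to get a cell $s$ of $SM$ with $\ol s=s'$ and with the
  boundary prescribed by $A[\tau]$. The boundary of the cylinder $u_j$ is
  prescribed as well. For the associated whiskerings, $L(f_js)$ and
  $R(\alpha_j)$ are parallel, and both have image $f_js'$ in $\ol M$. They are
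  therefore equivalent. Choosing an equivalence and a witness gives $u_j$, and
  we put $\varphi(\tau)=(s,u_0,u_1)$.

  Thus $ZY$ is an $\omega$-category, and $e_0$, $e_1$ and the projection to
  $\Lambda$ are morphisms. It is $n$-thin, since all the data of a cell of
  dimension at least $n$ are determined by its boundary.

  \medskip\noindent\textbf{The endomorphism.}
  We define a morphism $\xi\colon X\to ZX$ over $\Lambda$ with $e_1\xi=\id$, by
  induction on the dimension of the generators. On generators of dimension at
  most $m$, it is the identity.

  Let $w\neq g$ be a higher generator. Its label $(y,y')$ is simple, and
  $y'\neq c$ by hypothesis. The boundary of $\xi w$ is already determined. By
  Lemma~\ref{lem:transport}(1), there is a cylinder $u_1$ with the required
  boundary and with $qu_1=w$. By (b), the map $f_1$ is the identity over this
  label, so $\beta=pu_1$ is a cell $s$ of $SX$ with the required boundary, and
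  $f_1s=pu_1$. The same lemma gives $u_0$ with $pu_0=f_0s$. We put
  $\xi w=(s,u_0,u_1)$.

  The label of $g$ is $(a,c)$, and $c^-=a$ in $X$, so we may take $s$ to be
  $\beta=\id_a$. Then $f_0s=\id_a$ and $f_1s=\id_a*g\sim g$. Hence we can choose
  $\xi g=(s,u_0,u_1)$ with $qu_0=\id_a$ and $qu_1=g$.

  The endomorphism $e=e_0\xi$ sends $g$ to $\id_a$ and fixes $a$, so it factors
  through $X/g$. For the cells in the statement, this gives $ex\sim ex'$. Write
  $\xi x=(s,u_0,u_1)$ and $\xi x'=(s',u'_0,u'_1)$. These are parallel cells with
  a clear label. Lemma~\ref{lem:transport}(2) for $u_0,u'_0$ gives
  $f_0s\sim f_0s'$. By (c), this says that $f_1s\sim f_1s'$. The same lemma for
  $u_1,u_1'$ gives $x\sim x'$.
\end{proof}

\subsection{Composing cylinders}
\label{sec:ladder}

For a tree $B$, there is a single generic diagram $\Pos B\to\Gamma_mM_B$. The
object $M_B\in\cC_n$ is generated by the positions $x$ of $B$ together with, for
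$\dim x\geq m$, a second end $x'$ and a principal cell $h_x$, and for
$\dim x>m$, a witness for $h_x$.

Let $\theta=\partial_mB$. Its columns correspond to the classes of parallel
$m$-positions of $B$. Each class is a sequence $a_0,\dots,a_l$, whose last term
is the one in the image of $t^B_m$. Every higher position $x$ has $m$-boundary
$(a_j,a_{j+1})$, for some column and some $j$. Then $x'$ has $m$-boundary
$(a'_j,a'_{j+1})$, while $h_x$ and the cells of its witness have $m$-boundary
$(a_j,a'_{j+1})$. So $M_B$ is generated by a computad ordered over $\theta$,
with the orders
\[a_0<a_0'<a_1<a_1'<\dots<a_l<a'_l.\]
Let $G_B$ be the acyclic globular set obtained from $\Pos B$ by adding the cells
$a'_l$ and $h_{a_l}\colon a_l\to a_l'$ for every column.

\begin{lemma}\label{lem:ladder}
  Let $w,w'$ be parallel cells of $M_B$ of dimension greater than $m$, whose
  $m$-boundary lies in $TG_B$. If $\ol w=\ol{w'}$, then $w\sim w'$.
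\end{lemma}
\begin{proof}
  The \emph{$j$-th slice} of a column consists of the generators $x'$ and $h_x$
  and the witnesses, where $x$ is $a_j$ or a higher position with $m$-source
  $a_j$. Deleting the slices $0,1,\dots,l-1$ of each column, in this order,
  gives a finite chain of ordered computads leading from $M_B$ to $T_nG_B$.

  Consider one step, in which $N'$ is obtained from $N$ by deleting a $j$-th
  slice. The previous slices of that column are absent from $N$, so $g=h_{a_j}$
  is the only generator of $N$ with $m$-target $a'_j$. The quotient $N/g$ is
  obtained from $N'$ by adjoining, in order of dimension, one cylinder with
  first end $x$ for every higher position $x$ with $m$-source $a_j$. For these
  cylinders, $h_m^-=\id_{a_j}$ is an equivalence. By
  Lemma~\ref{lem:transport}(1), the morphism $N'\to N/g$ is $(m+1)$-anodyne. By
  $(\mathrm H_{m+1})$, it has a retraction which is a weak equivalence.

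  The composite $N\to N/g\to N'$ fixes $N'$. By Proposition~\ref{prop:collapse}
  and Lemma~\ref{lem:basic}, it reflects $\sim$ between parallel cells with
  $m$-boundary in $TG_B$. Composing all the steps gives a morphism
  $r\colon M_B\to T_nG_B$ with the same property. The cells $rw$ and $rw'$ have
  the same image in $\ol{T_nG_B}$, so they are equivalent by
  Lemma~\ref{lem:gaunt}.
\end{proof}

\begin{proposition}\label{prop:gamma}
  For $Y\in\cC_n$, the globular set $\Gamma_mY$ is naturally an object of
  $\cC_n$, in such a way that $p$ and $q$ are morphisms and $\Gamma_m^\sim Y$ is
  a sub-$\omega$-category.
\end{proposition}
\begin{proof}
  Let first $Y$ be gaunt. An $m$-cylinder is an $(m+1)$-cell, and a higher
  cylinder is a quadruple $(h^-,h^+,\alpha,\beta)$ with
  $\alpha*_mh^+=h^-*_m\beta$. These form a strict $\omega$-category. Along a
  dimension $j<m$ we compose all entries, along $m$ we paste the two squares,
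  and along $j>m$ we compose the ends. The interchange law shows that the
  defining equation is preserved, and the axioms hold entrywise.

  We now apply Lemma~\ref{lem:generic} to
  \[\pi\colon\Gamma_mY\to\Gamma_m\ol Y\times Y\times Y,\qquad
    z\mapsto(\ol z,pz,qz).\]
  Let $\varphi=(B,A)$ have dimension $k$, let $\tau$ be the generic diagram, and
  write $\varphi(\pi\tau)=(z',\alpha,\beta)$. The ends of $z'$ are $\ol\alpha$
  and $\ol\beta$.
  \begin{itemize}
  \item If $k<m$, then $\alpha=\beta$, and we take this cell.
  \item If $k=m$, then $\dim B\leq m$, so $M_B=T_nG_B$. By
    Lemma~\ref{lem:gaunt}, we may lift $z'$ to a cell $h\colon\alpha\to\beta$.
  \item If $k>m$, then the equation defining $z'$ says that $L(\alpha)$ and
    $R(\beta)$ have the same image in $\ol{M_B}$. Their $m$-source is that of
    $\alpha$, which lies in $T\Pos B$. Their $m$-target is that of $\beta$,
    which lies in $TG_B$ by~\ref{C2}. Lemma~\ref{lem:ladder} provides an
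    equivalence $L(\alpha)\to R(\beta)$, and we choose a witness for it.
  \end{itemize}
  The resulting $\omega$-category is $n$-thin, because $Y$ is and $n>m$.
  By~\ref{E2} for $G_B$, operations of dimension $m$ send invertible cylinders
  to invertible cylinders. The $m$-boundary of the value of a higher operation
  is computed by operations of dimension at most $m$. So $\Gamma^\sim_mY$ is
  closed under all operations.
\end{proof}

Lemma~\ref{lem:retract} now applies to $\Pi=\Gamma_m^\sim$. When $X$ is
cofibrant, the trivial fibration $q\colon\Gamma_m^\sim X\to X$ has a section.
This proves $(\mathrm H_m)$ and completes the induction. Thus $(\mathrm H_0)$
holds in $\cC_n$ for every finite $n$.

\subsection{Path objects}
\label{sec:path}

For the rest of the paper, we work in $\wCat$.

\begin{lemma}\label{lem:limit}
  If $G$ is acyclic and $i\colon TG\to M$ is anodyne, then $M\to\ol M$ is a
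  trivial fibration.
\end{lemma}
\begin{proof}
  By Lemma~\ref{lem:gaunt}, this morphism is $f=\ari\circ\rho\colon M\to\Ts G$
  for a retraction $\rho$ of $i$. For finite $n$, the morphism $\thin_ni$ is
  anodyne in $\cC_n$ by adjunction, so it is a weak equivalence by
  $(\mathrm H_0)$. By Lemma~\ref{lem:gaunt}, $\thin_nf$ is a trivial fibration.
  Since $f$ and $\thin_nf$ agree below dimension $n$, and $n$ is arbitrary, $f$
  is a trivial fibration.
\end{proof}

There is a natural map of globular sets $\delta\colon Y\to P_mY$ with
$p\delta=q\delta=\id$. We define it by induction on the generic cell $\alpha$ of
$T\disk k$, where $L(\alpha)\sim R(\alpha)$ by Lemma~\ref{lem:gaunt}.

To treat objects that are not cofibrant, we need these degenerate cylinders to
be closed under operations. We arrange this by adjoining a separate copy of
them. For a map of globular sets $K\to Z$, define a factorisation
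$K\subseteq Z[K]\to Z$ as follows. A $k$-cell of $Z[K]$ is either a $k$-cell of
$K$, called \emph{plain}, or a boundary $\partial\disk k\to Z[K]$ together with
a filler of its image in $Z$. The map $Z[K]\to Z$ is a trivial fibration.

\begin{proposition}\label{prop:path}
  Let $\Pi Y=(P_0Y)[Y]$ be formed using $\delta$. It is naturally an
  $\omega$-category, such that $Y\to\Pi Y$ is a morphism, the ends
  $p,q\colon\Pi Y\to Y$ are trivial fibrations of $\omega$-categories, and
  $(p,q)$ is a fibration.
\end{proposition}
\begin{proof}
  We apply Lemma~\ref{lem:generic} to $\pi=(p,q)$. There is one generic diagram
  $\tau\colon\Pos B\to\Pi M$ for each globular subset of plain positions. The
  object $M$ is obtained from $T\Pos B$ by adjoining a cylinder with given first
  end for each remaining position, so it is an anodyne extension of $T\Pos B$.

  If all positions are plain, we let $\varphi(\tau)$ be the plain cell computed
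  in $M$. It has the correct boundary by induction. Otherwise, put
  $\alpha=\varphi(p\tau)$ and $\beta=\varphi(q\tau)$. The diagrams $p\tau$ and
  $q\tau$ agree in $\ol M$, hence so do $L(\alpha)$ and $R(\beta)$. By
  Lemma~\ref{lem:limit} these cells are equivalent, which gives the required
  cylinder. The lifting properties follow from Lemma~\ref{lem:transport}, since
  $\Pi Y\to P_0Y$ is a trivial fibration.
\end{proof}

\begin{thm}\label{thm:model}
  The cofibrations, fibrations and weak equivalences form a combinatorial model
  structure on $\wCat$. Every object is fibrant, the cofibrations are the
  relative computads, and $J$ is a set of generating trivial cofibrations.
\end{thm}
\begin{proof}
  The small object argument gives two weak factorisation systems: cofibrations
  with trivial fibrations, and anodyne morphisms with fibrations. By~\ref{E5}
  and Lemma~\ref{lem:basic}, it remains to identify the anodyne morphisms with
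  the cofibrations that are weak equivalences.

  Anodyne morphisms are cofibrations, since trivial fibrations are fibrations.
  They are weak equivalences by Lemma~\ref{lem:retract} and
  Proposition~\ref{prop:path}. Conversely, factor a cofibration that is a weak
  equivalence as an anodyne morphism followed by a fibration. The fibration is
  trivial, so the given morphism is a retract of the anodyne one. The
  description of the cofibrations is Proposition~\ref{prop:recog}.
\end{proof}

Bipointed $\omega$-categories form a coslice of $\wCat$, so they inherit a model
structure.

\begin{corollary}\label{cor:hom-model}
  The functor $\Omega$ preserves cofibrations, fibrations and weak equivalences.
  In particular, $\Sigma\dashv\Omega$ is a Quillen adjunction.
\end{corollary}
\begin{proof}
  Identities and binary composites in a hom are those of the ambient
  $\omega$-category, so the same is true of equivalences. This proves the claim
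  for fibrations and weak equivalences. For cofibrations, it is
  Theorem~\ref{thm:hom-cof}.
\end{proof}

\begin{example}
  Lemma~\ref{lem:limit} for $T\disk0\to E^1$ shows that the morphism from $E^1$
  to the terminal object is a trivial fibration. This is the weak counterpart of
  the contractibility of the coherent walking equivalence, due to Hadzihasanovic
  et al.~\cite{HLOR} in the strict case.
\end{example}

\section{Applications to hom \texorpdfstring{$\omega$}{omega}-categories}
\label{sec:apps}

By Theorem~\ref{thm:model} and Lemma~\ref{lem:gaunt}, the conclusion of
Lemma~\ref{lem:limit} now holds for every globular set $G$. We use this to
compute homs up to weak equivalence.

\subsection{Graphs of \texorpdfstring{$\omega$}{omega}-categories}

Fix a directed graph with vertices $V$. For an $\omega$-category $Y$ with a map
$V\to Y_0$, write $Y_e=Y(\src e,\tgt e)$ for each edge $e$, and $Y_\bullet$ for
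the resulting family. A family $X=(X_e)$ of $\omega$-categories
\emph{generates} an $\omega$-category $\Phi X$, obtained by gluing the
suspensions $\Sigma X_e$ to $TV$ along their basepoints. Morphisms $\Phi X\to Y$
under $V$ correspond to families of morphisms $X_e\to Y_e$. If each $X_e$ is
free on a computad, so is $\Phi X$.

Let $WX$ be the globular set of \emph{words}, with objects $V$ and homs
\begin{equation}\label{eq:words}
  WX(v,v')=\coprod_{(e_1,\dots,e_l)}X_{e_1}\times\dots\times X_{e_l},
\end{equation}
where the coproduct ranges over the paths from $v$ to $v'$. Coproducts of
$\omega$-categories are disjoint unions, since $\Pos B$ is connected.

\begin{lemma}\label{lem:words}
  The globular set $WX$ is naturally an $\omega$-category, such
  that~\eqref{eq:words} is an equality of $\omega$-categories, and $*_0$ acts on
  two cells of equal dimension by concatenation. If all $X_e$ are strict, it is
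  the free strict $\omega$-category on the family.
\end{lemma}
\begin{proof}
  We apply Lemma~\ref{lem:generic} to the map $\pi\colon WX\to WX^{\mathrm{str}}$
  induced by the strict reflections of the $X_e$, where the target has its
  strict structure. A diagram of shape $\br[B_1,\dots,B_r]$ consists of $r$
  consecutive paths from a given vertex, together with a diagram
  $\Pos B_j\to X_e$ for each occurrence of an edge $e$ in the $j$-th path. So
  generic diagrams exist, and live over families of the form $(TG_e)$. For such
  families, $\pi$ is a trivial fibration by~\ref{C2}.

  For a suspended operation, we take the value given by~\eqref{eq:words}. For
  the operation $*_0$ on two $k$-cells, which is not a suspension, we take the
  concatenation. These values lie over the strict composites, and they have the
  correct boundaries by induction. For the other operations, we take any lift.
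\end{proof}

The inclusions of the words of length one induce a morphism
$f\colon\Phi X\to WX$.

\begin{thm}\label{thm:words}
  For every family $X$ of $\omega$-categories, $f$ is a weak equivalence. Hence
  it induces weak equivalences
  \[\Phi X(v,v')\longrightarrow
    \coprod_{(e_1,\dots,e_l)}X_{e_1}\times\dots\times X_{e_l}.\]
\end{thm}
\begin{proof}
  For $Y$ under $V$, define a natural map of globular sets
  $Q_Y\colon WY_\bullet\to Y$ by
  \[Q_Y(\beta_1,\dots,\beta_l)=(\cdots(\beta_1*_0\beta_2)\cdots)*_0\beta_l,\]
  sending empty words to iterated identities. It is a morphism when $Y$ is
  strict. Restricting $Q_{\Phi X}$ gives $Q\colon WX\to\Phi X$, and $fQ=\id$ by
  Lemma~\ref{lem:words}. We will construct a map of globular sets
  \[H\colon\Phi X\to P_1\Phi X\qquad\text{with}\qquad pH=Qf,\quad qH=\id.\]

  Let $Z'Y$ be the globular set of pairs $(w,u)\in WY_\bullet\times P_1Y$ with
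  $pu=Q_Yw$. Let $KY\subseteq WY_\bullet$ consist of the objects and the words
  of length one. Map it to $Z'Y$ by $w\mapsto(w,\delta Q_Yw)$, and put
  $ZY=(Z'Y)[KY]$. We apply Lemma~\ref{lem:generic} to
  \[\pi\colon ZY\to WY_\bullet\times Y,\qquad(w,u)\mapsto(w,qu).\]
  A generic diagram $\tau\colon\Pos B\to ZM$ is determined by its underlying
  vertices and paths, and by its plain positions. The letters of its words form,
  together with $V$, a globular set $G$. By Lemma~\ref{lem:transport}(1), $M$ is
  an anodyne extension of $TG$, so $M\to\ol M$ is a trivial fibration.

  Suppose that $\varphi$ is a suspension and $\tau$ is plain. Then the
  positive-dimensional cells of $\tau$ lie in a single $M_e$, and we let
  $\varphi(\tau)$ be the plain cell computed there. It has the correct boundary
  by induction, and it lies over $\varphi(\pi\tau)$ by Lemma~\ref{lem:words}.
  Otherwise, write $\varphi(\pi\tau)=(w,\beta)$. Since $Q_{\ol M}$ is a morphism
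  and the two ends of a cylinder agree in $\ol M$, the cells $Q_Mw$ and $\beta$
  have the same image in $\ol M$. So $L(Q_Mw)\sim R(\beta)$, which gives the
  required cylinder.

  By construction, the plain cells define morphisms $Y_e\to(ZY)_e$. For
  $Y=\Phi X$, they induce a morphism $\Phi X\to Z\Phi X$. By the universal
  property of $\Phi X$, its composite with $\pi$ has as components
  $\Phi X\xrightarrow{f}WX\to W(\Phi X)_\bullet$ and the identity. Its cylinder
  component is therefore the desired map $H$.

  The morphism $f$ is bijective on objects. Let $x^-,x^+$ be parallel cells of
  $\Phi X$, and let $w\colon fx^-\to fx^+$. Both ends of the cylinder $fHx^\pm$
  are $fx^\pm$. By Lemma~\ref{lem:transport}(1), there is a cylinder
  $u\colon fHx^-\to fHx^+$ with $qu=w$, and then a cylinder
  $u'\colon Hx^-\to Hx^+$ with $pu'=Q(pu)$. Put $x=qu'\colon x^-\to x^+$. The
  cylinders $fu'$ and $u$ are parallel and have the same first end. By
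  Lemma~\ref{lem:transport}(2), $fx\sim w$.
\end{proof}

\begin{example}
  Take one vertex $v$ and one loop, labelled by a computad $C$. The
  $\omega$-category of endomorphisms of $v$ in $\Phi C$ is free by~\cite{BM}.
  Theorem~\ref{thm:words} shows that it is a cofibrant replacement of
  $\coprod_{l\geq0}C^l$.
\end{example}

\subsection{The hom of a suspension}

\begin{corollary}\label{cor:unit}
  For every $\omega$-category $X$, the unit $X\to\Omega\Sigma X$ is a relative
  computad and a weak equivalence. Consequently, $\Sigma$ preserves and reflects
  weak equivalences, and it induces a fully faithful functor into the homotopy
  category of bipointed $\omega$-categories.
\end{corollary}
\begin{proof}
  As in Section~\ref{sec:free}, the cells of $\Sigma X$ are generated
  inductively. They are the two basepoints, the cells of $X$, and the formal
  expressions $\varphi(\tau)$, excluding those in which $\varphi$ is a
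  suspension and $\tau$ is the suspension of a diagram in $X$. So the unit
  satisfies condition (3) of Proposition~\ref{prop:recog}.

  For the graph with two vertices and one edge between them, $\Phi X=\Sigma X$.
  Theorem~\ref{thm:words} gives a weak equivalence $\Omega\Sigma X\to X$ which
  is a retraction of the unit, so the unit is a weak equivalence. The objects
  and the other three homs of $\Sigma X$ do not depend on $X$. Hence $\Sigma$
  preserves and reflects weak equivalences. Since all objects are fibrant, the
  derived unit is invertible.
\end{proof}

\begin{example}
  By Corollary~\ref{cor:hom-model}, the iterated unit $X\to\Omega^k\Sigma^kX$ is
  a trivial cofibration as well. So two parallel cells of a computad are
  equivalent if and only if their $k$-fold suspensions are. For instance,
  consider the computad with one object and two $2$-cells $a,b$ on its identity,
  used in~\cite[Section~6]{BM} for the Eckmann--Hilton argument. Suspension
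  gives a bijection from the equivalence classes of cells $a*_1b\to b*_1a$ to
  those of cells $a*_{k+1}b\to b*_{k+1}a$ in its $k$-fold suspension.
\end{example}

\subsection{Comparison of hom functors}

Cottrell and Fujii~\cite{CF} also equip the globular set $Y(x,y)$ with a natural
$\omega$-category structure. Their construction interprets operations of arity
$B$ by operations of arity $\br[B]$, so it gives the usual hom when $Y$ is
strict. The next proposition therefore proves the weak equivalence conjectured
in~\cite[Section~1]{BM}.

\begin{proposition}
  Let $\Omega'$ be a functor from bipointed $\omega$-categories to
  $\omega$-categories which lifts the hom functor of globular sets and agrees
  with $\Omega$ on strict $\omega$-categories. Then there is a natural span of
  trivial fibrations $\Omega Y\leftarrow ZY\to\Omega'Y$.
\end{proposition}
\begin{proof}
  Let $ZY$ be the hom of the globular set $P_1Y$ between the basepoints. We
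  apply Lemma~\ref{lem:generic} to $(p,q)\colon ZY\to\Omega Y\times\Omega'Y$.
  The generic diagram $\tau$ of shape $B$ lives over an anodyne extension $M$ of
  $T\Sigma\Pos B$. Compute $\alpha=\varphi(p\tau)$ in $\Omega M$ and
  $\beta=\varphi(q\tau)$ in $\Omega'M$. Over $\ol M$, the two diagrams agree and
  so do the two structures. Hence $\ol\alpha=\ol\beta$, and
  $L(\alpha)\sim R(\beta)$ by Lemma~\ref{lem:limit}. The ends are trivial
  fibrations by Lemma~\ref{lem:transport}(1).
\end{proof}

\begin{remark}
  For an arbitrary computad, the $1$-boundary of a generator can be any pair of
  parallel composites. The homs are then free, but Theorem~\ref{thm:words} need
  not apply, and we do not give a formula for them up to weak equivalence. We
  also leave open the comparison of Theorem~\ref{thm:model} with non-algebraic
  models of higher categories.
\end{remark}

\end{document}
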